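\documentclass[12pt]{amsart}
\usepackage{fullpage,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A short proof of the relative Nullstellensatz for Banach Tate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kedlaya and Mikami that the weak and strong Nullstellensatz properties pass from a Banach Tate ring to its algebras topologically of finite type. The proof eliminates variables one at a time using a single explicit equation, and needs no results about affinoid algebras.
\end{abstract}

\maketitle

Over a nonarchimedean field $K$, every field which is finite over $K\langle T_1,\dots,T_n\rangle$ is finite over $K$ \cite[Corollary~6.1.2/3]{bgr}. Kedlaya and Mikami \cite[Theorem~2.6]{km} showed that $K$ may be replaced here by any Banach Tate ring $A$ whose rational localizations have residue fields finite over $A$. Their theorem covers the pseudoaffinoid algebras studied earlier by Louren\c{c}o \cite{Lou17}, as well as rings attached to Fargues--Fontaine curves. Its proof, the only one we know in this generality, develops a relative Noether normalization theorem from the affinoid one and then studies the dimension of fibers.

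We reprove the theorem in full (Theorem~\ref{T:main}) by a direct induction on $n$. The main observation is that every maximal ideal of $A\langle T_1,\dots,T_n\rangle$ contains either $T_n$ or an element $1-T_ng$. Such an element has a coefficient equal to $1$, so it vanishes identically on no fiber. After a rational localization of $A$ alone, it can therefore be used to eliminate a variable.

The elimination uses Nagata's change of variables, as in the classical case \cite[\S\S5.2.3--5.2.4]{bgr}; for a version over an affinoid base, see Martin \cite[Proposition~1.33]{martin}. From \cite[Lemmas~2.2 and~2.5]{km} we keep the idea of localizing the base at a point coming from the given maximal ideal, and then embedding the residue field into a field finite over the localization. No result of \cite{km} or \cite{martin} is used.

All rings are commutative and all norms are nonarchimedean. Throughout, $A$ is a Banach ring which is \emph{Tate}, meaning that it has a topologically nilpotent unit $\varpi$. We write $A^\circ$ and $A^{\circ\circ}$ for its sets of power-bounded and topologically nilpotent elements. A Banach $A$-algebra is \emph{topologically of finite type} if it is a quotient of some $A\langle T_1,\dots,T_n\rangle$, with the quotient topology. A \emph{rational localization} is a morphism
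\[
A\to A\langle a_1/b,\dots,a_r/b\rangle := A\langle U_1,\dots,U_r\rangle/\overline{(bU_1-a_1,\dots,bU_r-a_r)},
\]
where $a_1,\dots,a_r,b$ generate the unit ideal. We use three foundational facts.
\begin{enumerate}
\item[(F1)] Adjoining finitely many power-bounded elements to a ring of definition (an open bounded subring) of $A$ gives a ring of definition. A ring of definition $A_0$ containing $\varpi$ is complete, has the $\varpi$-adic topology, and satisfies $A_0[\varpi^{-1}]=A$ \cite[\S1]{Hub93}.
\item[(F2)] A composite of rational localizations is a rational localization \cite[Lemma~1.5]{Hub94}.
\item[(F3)] Every maximal ideal $\frakm$ of $A$ is the kernel of a continuous homomorphism to a nonarchimedean field. Indeed, $\frakm$ is closed because $A^\times$ is open, and the nonzero Banach ring $A/\frakm$ has nonempty Gelfand spectrum \cite[Theorem~1.2.1]{berkovich}.
\end{enumerate}

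\section{Relative elimination of a variable}

\begin{definition}
Order the multi-indices $\nu\in\ZZ_{\geq 0}^n$ lexicographically. A series $f=\sum_\nu f_\nu T^\nu$ in $A\langle T_1,\dots,T_n\rangle$ is \emph{residually monic} if there is an index $\mu$ with
\[
f_\mu=1,\qquad f_\nu\in A^\circ \ \text{ for } \nu<\mu,\qquad f_\nu\in A^{\circ\circ}\ \text{ for } \nu>\mu.
\]
\end{definition}

\begin{lemma}[Elimination]\label{L:eliminate}
If $n\geq 1$ and $f\in A\langle T_1,\dots,T_n\rangle$ is residually monic, then there is a finite $A$-algebra homomorphism
\[
A\langle T_1,\dots,T_{n-1}\rangle\to A\langle T_1,\dots,T_n\rangle/(f).
\]
\end{lemma}
\begin{proof}
Since $f_\nu\to 0$, (F1) gives a ring of definition $A_0$ containing $\varpi$ and every $f_\nu$. Let $J\subseteq A_0$ be the ideal generated by $\varpi$ and the $f_\nu$ with $\nu>\mu$. These generators are topologically nilpotent, and all but finitely many lie in $\varpi A_0$. Hence some power of $J$ lies in $\varpi A_0$, and the $J$-adic and $\varpi$-adic topologies agree.

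Modulo $J$, the series $f$ is a polynomial with leading term $T^\mu$. Choose an integer $d\geq 2$ exceeding all exponents in this polynomial. The substitution
\[
T_i\mapsto T_i+T_n^{d^{n-i}}\quad (i<n),\qquad T_n\mapsto T_n
\]
is an $A_0$-algebra automorphism of $A_0\langle T_1,\dots,T_n\rangle$. It takes $T^\nu$ to a polynomial which is monic in $T_n$ of degree $\nu_1d^{n-1}+\dots+\nu_n$. Among indices with entries less than $d$, this degree is strictly increasing in $\nu$. We may thus assume instead that $f$ modulo $J$ is monic in $T_n$, say of degree $e$.

By division with remainder, the $A_0$-linear map
\begin{align*}
A_0\langle T_1,\dots,T_n\rangle\oplus A_0\langle T_1,\dots,T_{n-1}\rangle^{\oplus e}&\to A_0\langle T_1,\dots,T_n\rangle,\\
(q,r_0,\dots,r_{e-1})&\mapsto qf+\sum_{j<e}r_jT_n^j
\end{align*}
is surjective modulo $J$. Its source and target are $J$-adically complete and separated, so it is surjective by successive approximation. Inverting $\varpi$ finishes the proof.
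\end{proof}

\begin{lemma}[Localization]\label{L:localize}
Let $\chi\colon A\to K$ be a continuous homomorphism to a nonarchimedean field, and let $f\in A\langle T_1,\dots,T_n\rangle$ have a coefficient not killed by $\chi$. Then $\chi$ extends continuously to a rational localization $A'$ of $A$ over which $f$ is the product of a unit of $A'$ and a residually monic series.
\end{lemma}
\begin{proof}
Put $|a|_\chi:=|\chi(a)|$, so that $0<|\varpi|_\chi<1$. If $a,b$ generate the unit ideal and $|a|_\chi\leq|b|_\chi$, then $\chi$ extends to $A\langle a/b\rangle$ by $U_1\mapsto\chi(a)/\chi(b)$. By (F2), we may replace $A$ by such a ring finitely many times. Doing so preserves units, power-bounded elements and topologically nilpotent elements.

The numbers $|f_\nu|_\chi$ tend to $0$ and are not all zero, so there is a largest index $\mu$ at which they attain their maximum. Passing to $A\langle\varpi^N/f_\mu\rangle$ for large $N$ makes $f_\mu$ a unit, and after dividing by it we have $f_\mu=1$. Now $|f_\nu|_\chi\leq 1$ for $\nu<\mu$ and $|f_\nu|_\chi<1$ for $\nu>\mu$.

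Only finitely many $f_\nu$ lie outside $A^{\circ\circ}$, and we treat these in turn. If $\nu<\mu$, pass to $A\langle f_\nu/1\rangle$, where $f_\nu$ is power-bounded. If $\nu>\mu$, choose $M\geq 1$ with $|f_\nu|_\chi^M\leq|\varpi|_\chi$ and pass to $A\langle f_\nu^M/\varpi\rangle$, where $f_\nu$ is topologically nilpotent.
\end{proof}

\section{Relative Nullstellensatz}

We will repeatedly use that if a field is finite over a subring, then the subring is a field. The next lemma requires no further hypothesis on $A$ and no topology on $B$.

\begin{lemma}\label{L:point}
Let $B$ be a nonzero finite algebra over $R:=A\langle T_1,\dots,T_n\rangle$. Then $B$ admits an $A$-algebra homomorphism to a field $L$ which is finite over a rational localization of $A$.
\end{lemma}
\begin{proof}
We induct on $n$, for all $A$ at once. Dividing by a maximal ideal, we may assume that $B$ is a field. If $n=0$, take $L=B$.

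Suppose $n\geq 1$. The kernel $\frakm$ of $R\to B$ is maximal. If $T_n\in\frakm$, put $f:=T_n$. Otherwise choose an inverse $g$ of $T_n$ modulo $\frakm$ and put $f:=1-T_ng$. In both cases $f$ belongs to $\frakm$ and has a coefficient equal to $1$.

By (F3), $\frakm$ is the kernel of a continuous homomorphism $\chi\colon R\to K$ to a nonarchimedean field. Apply Lemma~\ref{L:localize} to $\chi|_A$ and $f$, obtaining $A\to A'$. Since $\chi|_A$ extends to $A'$ and $|\chi(T_i)|\leq 1$, the map $\chi$ extends to $R':=A'\langle T_1,\dots,T_n\rangle$. The ring $B':=B\otimes_RR'$ is nonzero, because
\[
B'\otimes_{R'}K=B\otimes_{R/\frakm}K
\]
is a tensor product of nonzero vector spaces over a field.

Now $B'$ is finite over $R'/(f)$, hence over $A'\langle T_1,\dots,T_{n-1}\rangle$ by Lemma~\ref{L:eliminate}. By induction, there is an $A'$-algebra homomorphism from $B'$ to a field $L$ finite over a rational localization $A''$ of $A'$. By (F2), $A''$ is a rational localization of $A$, so the composite $B\to B'\to L$ is as required.
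\end{proof}

\begin{definition}
Following \cite[Definition~2.3]{km}, the ring $A$ has the \emph{weak Nullstellensatz property} if $A'/\frakn$ is finite over $A$ whenever $\frakn$ is a maximal ideal of a rational localization $A'$ of $A$. The \emph{strong Nullstellensatz property} requires also that the quotient topology on the residue field at each maximal ideal of $A$ come from a multiplicative norm.
\end{definition}

The following comprises \cite[Theorem~2.6 and Corollary~2.7]{km}.

\begin{theorem}[Kedlaya--Mikami]\label{T:main}
Suppose that the Banach Tate ring $A$ has the weak (resp.\ strong) Nullstellensatz property.
\begin{enumerate}
\item[(a)] Every Banach $A$-algebra topologically of finite type, and in particular every $A\langle T_1,\dots,T_n\rangle$, has the weak (resp.\ strong) Nullstellensatz property.
\item[(b)] If $B$ is a finite algebra over $A\langle T_1,\dots,T_n\rangle$ and $\frakm$ is a maximal ideal of $B$, then the contraction $\frakm\cap A$ is maximal and $B/\frakm$ is finite over $A/(\frakm\cap A)$.
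\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (b). Lemma~\ref{L:point} embeds $B/\frakm$, as an $A$-algebra, into a field $L$ finite over a rational localization $A'$ of $A$. The kernel $\frakn$ of $A'\to L$ is maximal, so by hypothesis $A'/\frakn$ is finite over $A$, and hence so is $L$. The image $k=A/(\frakm\cap A)$ of $A$ in $L$ is therefore a field, and $B/\frakm$ is an intermediate field of the finite extension $L/k$.

For (a), let $B$ be topologically of finite type over $A$. Any rational localization of $B$ is a quotient of some $A\langle T_1,\dots,T_n,U_1,\dots,U_r\rangle$. By (b), its residue fields at maximal ideals are finite over $A$, and so also over $B$. Thus $B$ has the weak property.

Suppose finally that $A$ has the strong property, and let $\frakm$ be a maximal ideal of $B$. By (b), $B/\frakm$ is a finite extension of $k=A/(\frakm\cap A)$. The field $k$ is complete for a multiplicative norm, which is nontrivial because of $\varpi$. Such a norm extends to a multiplicative norm on any finite extension \cite[Theorem~3.2.4/2]{bgr}. The extended norm defines the quotient topology on $B/\frakm$, since a finite-dimensional $k$-vector space has only one Hausdorff vector space topology \cite[Chapter~I, \S2.3, Theorem~2]{bourbaki}.
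\end{proof}

\begin{remark}
The proof in \cite{km} reduces to one variable, at the price of treating all rational subdomains of the relative disc. It excludes one-dimensional fibers by showing that a connected one-dimensional affinoid algebra has no dense subfield \cite[Lemma~2.1]{km}. It then returns to the disc by relative Noether normalization \cite[Theorem~1.5]{km}, which rests on affinoid Noether normalization, a perturbation lemma for finite maps, and results of Huber used to spread finiteness out from a fiber.

In Lemma~\ref{L:point} the ambient space is always a full polydisc, and these steps disappear: the coefficient $1$ of $f$ replaces the dimension argument, and only finitely many inequalities between coefficients have to be spread out. When $A$ is a nonarchimedean field, no localization is needed and the argument becomes the usual proof of the affinoid Nullstellensatz.
\end{remark}

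\section{A remark on the hypothesis}

\begin{remark}
The localization in Lemma~\ref{L:point} cannot be omitted, because the weak Nullstellensatz property can fail. As \cite[Remark~2.4]{km} leaves this point open, we record an example. It is modeled on the familiar failure of the algebraic Nullstellensatz over a discrete valuation ring; compare the Jacobson hypothesis in \cite[Proposition~3.6]{Lou17}.

Let $p$ be a prime and give $A:=\ZZ_{(p)}((t))$ the $t$-adic norm, so that $A\langle U\rangle=\ZZ_{(p)}[U]((t))$. Working with one power of $t$ at a time, we see that $U\mapsto 1/p$ defines a continuous surjection $A\langle U\rangle\to\QQ((t))$ with kernel $(pU-1)$. Hence $A\langle 1/p\rangle=\QQ((t))$ is a field. It is not finite over its subring $A$, in which $p$ is neither zero nor a unit.
\end{remark}

\end{document}
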